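\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,braket,bm,hyperref}

\begin{document}
\title{Binary Spin-dependent Superlattice for Crosstalk-free Addressing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a superlattice scheme that applies an arbitrary spin rotation to one site in every $N$. It uses $\log_2N$ spin-dependent standing waves, and it restores all other atoms exactly, for arbitrary unknown intensities. The number of light pulses is at most $\frac98(\log_2N)^2$, and falls to $(2+o(1))\log_2N$ with spin-dependent transport. We prove that any scheme with this protection needs $\log_2N$ standing waves and $2\log_2N-1$ pulses. A mirror symmetry extends the protection to every vibrational level, up to band excitation.
\end{abstract}
\maketitle

Atoms in optical lattices form large quantum registers, and measurement-based computation with them requires spin rotations on chosen sites \cite{Raussendorf,Vaucher}. Spin-dependent lattices provide such rotations on sublattices \cite{Lee}. Yang \emph{et al.} realized a spin-dependent superlattice that addresses double wells and $2\times2$ plaquettes with an efficiency near 92\% \cite{Yang17}. The sublattice flip has since reached 99.5(3)\% \cite{Yang20}, and superlattices have been combined with projected light patterns \cite{Zhang}. Single atoms can also be selected with field gradients \cite{Schrader} or focused beams \cite{Weitenberg,Wang}. In these methods the other atoms suffer a residual rotation, or crosstalk, that depends on the field strengths. It can be made small with composite pulses \cite{Merrill,Low}, or by placing the target at a node and adiabatically hiding its neighbors \cite{Cho,Gorshkov}. Exact cancellation is possible by interference \cite{Saffman,Joo}. The closest earlier scheme, due to Joo \emph{et al.} \cite{Joo}, selects one atom in every $N$ of a row with $N$ beams or $N$ successive pulses, whose amplitudes must be equal. Its cost thus grows linearly with the length of the row, and its exactness depends on calibration.

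In this Letter, we remove both restrictions. We enlarge the addressed cell of Ref.~\cite{Yang17} from two or four sites to $N=2^n$ sites, and give two sequences whose crosstalk vanishes identically in the intensities. The first uses only the spin and has $O(n^2)$ light pulses. The second adds spin-dependent transport and has $2n$ site-dependent pulses. We then prove that $n$ standing waves and $2n-1$ pulses are necessary, whatever auxiliary levels and global controls are available. All results are analytical, and we set $\hbar=1$.

The standing waves are made from the vector light shift \cite{Deutsch}. Take two crossing beams with amplitudes $E_1,E_2$, orthogonal linear polarizations $\bm e_1,\bm e_2$, and wave-vector difference $\bm q$. Their total intensity is uniform, while the vector potential is
\begin{equation}
\begin{split}
V_v&=i\alpha_v(\bm E^*\times\bm E)\cdot\bm F\\
&=-2\alpha_vE_1E_2\sin(\bm q\cdot\bm r+\varphi)\,(\bm e_1\times\bm e_2)\cdot\bm F .
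\end{split}
\label{eq:vector}
\end{equation}
A bias field retains the component along the quantization axis, which splits the qubit states $\ket\uparrow$ and $\ket\downarrow$. The nodes do not depend on $E_1$ or $E_2$, and the change $\varphi\to\varphi+\pi$ reverses the potential.

We label the sites of a square lattice of spacing $a$ by their offset $j=(j_x,j_y)$ from a chosen atom. The cell has sides $L_x=2^{n_x}$ and $L_y=2^{n_y}$, with $N=L_xL_y$ and $n=n_x+n_y\ge2$. The \emph{targets} are the sites in $L_x\mathbb Z\times L_y\mathbb Z$, and all other sites are \emph{spectators}. A cell as large as the cloud leaves a single target. Our superlattice consists of $n$ waves with doubling periods,
\begin{equation}
\begin{aligned}
w_m(j)&=\cos(\pi j_x/2^m), & 1&\le m\le n_x,\\
w_{n_x+m}(j)&=\cos(\pi j_y/2^m), & 1&\le m\le n_y .
\end{aligned}
\label{eq:waves}
\end{equation}
On a target, every $w_m$ equals $\pm1$. A spectator has a coordinate, say $j_x$, that is not a multiple of the cell side. Then $j_x$ is $2^{m-1}$ times an odd number for some $m\le n_x$, and $w_m(j)=0$. \emph{Every spectator therefore sits on a node of at least one wave.}

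The waves act one at a time, so one beam pair of variable angle per axis is enough. The shortest period is $4a$. For $a=383.5$ nm, as in Ref.~\cite{Yang17}, and light at 790 nm, this needs a numerical aperture of 0.26. The Rayleigh limit of that aperture is almost five sites.

We first treat the atoms as pinned. A pulse of wave $m$, which we call a \emph{kick}, acts as
\begin{equation}
K_m=\exp\!\left[-\tfrac{i\pi}{2}\,g_m w_m(j)\,\sigma_z\right].
\label{eq:kick}
\end{equation}
The gain $g_m$ is nominally one. Between kicks we apply global resonant microwave (MW) pulses $R$. Reversing the optical phase gives $K_m^{-1}$, and reversing the MW phase gives $R^{-1}$, whatever the amplitudes. The gains and Rabi frequencies may be unknown and may vary from site to site. They only have to stay constant during the sequence.

\emph{(A) For every $G\in SU(2)$ there is a sequence of $f(n)\le9n^2/8$ kicks that equals the identity on all spectators, for all gains and Rabi frequencies. At the nominal values it equals $G$ on all targets.}

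We construct the sequence recursively. For one wave, choose $R$ with $R^{-1}\sigma_zR=\bm a\cdot\bm\sigma$. Then $R^{-1}K_mR$ is the $\pi$ rotation $\pm i\bm a\cdot\bm\sigma$ on the targets, about any desired axis $\bm a$. It is the identity on the nodes of $w_m$, even if $R$ is miscalibrated.

For several waves, write $G=e^{i\gamma\bm c\cdot\bm\sigma}$. Choose unit vectors with $\bm a\cdot\bm b=\cos(\gamma/2)$ and $\bm a\times\bm b=\bm c\sin(\gamma/2)$, and split the waves into two nearly equal groups. Let $A$ and $B$ be the sequences of the two groups for $\pi$ rotations about $\bm a$ and $\bm b$. We apply
\begin{equation}
W=ABA^{-1}B^{-1},
\label{eq:comm}
\end{equation}
where an inverse is obtained by running the reversed pulses in the opposite order. On a target the signs of $A$ and $B$ drop out, and
\begin{equation}
W=\left[(\bm a\cdot\bm\sigma)(\bm b\cdot\bm\sigma)\right]^2=e^{i\gamma\bm c\cdot\bm\sigma}.
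\end{equation}
The case $\gamma=\pi/2$ supplies the $\pi$ rotations needed at the next level. On a node of any of the waves, $A=1$ or $B=1$ by induction. The other factor then cancels against its inverse, whatever rotation it performs, and $W=1$.

The number of kicks obeys $f(1)=1$ and $f(n)=2f(\lfloor n/2\rfloor)+2f(\lceil n/2\rceil)$. For $2^p\le n\le2^{p+1}$ the solution is
\begin{equation}
f(n)=3\cdot2^pn-2\cdot4^p=\tfrac98n^2-\tfrac18(3n-2^{p+2})^2 ,
\end{equation}
which proves (A).

Nested commutators of this length are known from Brunnian links and picture-hanging puzzles \cite{Gartside,Demaine}, and commutators are a standard way to compute a logical AND in a small memory \cite{Barrington,Maslov}. Doubling periods are familiar from the binary readout of photon numbers \cite{Haroche}. Here the two ideas combine with optical nodes, so that no relation between the amplitudes of different waves is required.

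The length drops from quadratic to linear if each atom can move along $z$ into empty layers. A lin-$\theta$-lin lattice provides the spin-dependent shift \cite{Mandel,Karski}
\begin{equation}
S\ket{\uparrow,\ell}=\ket{\uparrow,\ell+1},\qquad S\ket{\downarrow,\ell}=\ket{\downarrow,\ell-1},
\end{equation}
and its inverse. The atoms start in the layer $\ell=0$. They stay in separate columns and do not collide.

\emph{(B) With ideal shifts, statement (A) holds, up to a phase of $G$, with $2n$ in-plane kicks, $2n+2$ shifts, and $f(\lceil\log_2(n+2)\rceil)$ kicks along $z$.}

Let $C_m=R^{-1}K_mR$, with $R$ a $\pi/2$ pulse. It flips the spin of a target and is the identity on the nodes of $w_m$. We interleave the $C_m$ with shifts of alternating sign,
\begin{equation}
V=S^{(-1)^n}C_n\cdots S\,C_2\,S^{-1}C_1\,S .
\end{equation}
The top layer $\ell=n+1$ is reached only if all $n+1$ shifts move the atom upward. The atom must start in $\ket\uparrow$ and flip at every kick. This single path ends in a state $\ket e$ of definite spin. Its amplitude $t$ is the product of the $n$ flip amplitudes, so with accurate MW pulses
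\begin{equation}
|t|=\prod_{m=1}^n\left|\sin\!\left[\tfrac\pi2g_mw_m(j)\right]\right| .
\label{eq:psf}
\end{equation}
For a spectator one factor vanishes, also when the MW pulses are miscalibrated.

We next apply an operation $F$ that multiplies $\ket e$ by $e^{i\gamma}$ and leaves the lower layers unchanged. Only the $n+2$ equally spaced layers $\ell=n+1,n-1,\dots,-n-1$ can be occupied. Hence $F$ is provided by (A), applied along $z$ with $\lceil\log_2(n+2)\rceil$ waves and the top layer as target. Finally we retrace the walk, as in reversible computation \cite{Bennett}, so that the full sequence is $U=V^{-1}FV$. Let $\iota$ be the embedding of the qubit in the layer $\ell=0$. Then
\begin{equation}
U\iota=\iota+(e^{i\gamma}-1)\,t\,V^{-1}\ket e\!\bra\uparrow .
\end{equation}
Since $\bra{\uparrow,0}V^{-1}\ket e=t^*$, the distances from the identity and from the gate $P_\gamma=\mathrm{diag}(e^{i\gamma},1)$ are
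\begin{align}
\|U\iota-\iota\|&=2\,|\sin(\gamma/2)|\,|t|,\label{eq:spec}\\
\|U\iota-\iota P_\gamma\|&=2\,|\sin(\gamma/2)|\sqrt{1-|t|^2}.\label{eq:targ}
\end{align}
Spectators have $t=0$ and nominal targets have $|t|=1$. Conjugating $U$ with a MW pulse sets the rotation axis and does not affect the spectators. This proves (B).

Equation (\ref{eq:targ}) also shows how to protect the target. For every odd $r$ there are phases such that $r$ identical resonant pulses of area $\Theta$ flip a spin with probability $1-\cos^{2r}(\Theta/2)$ \cite{Torosov}. Such a train of kicks is still the identity on a node, so it can replace $C_m$. With accurate MW pulses and an accurate $F$, the target error (\ref{eq:targ}) is then at most $2\sqrt n\max_m|\cos(\pi g_m/2)|^r$. It decays exponentially in $r$ for any unknown gains $0<g_m<2$, while the crosstalk remains zero.

\begin{table}[t]
\caption{Number of in-plane waves and of kicks needed to address one site per cell. For (B), in-plane and vertical kicks are listed separately. The last column is the lower bound (C) on in-plane kicks.}
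\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Cell & Waves & (A) & (B) & Bound\\
\hline
$2\times2$ & 2 & 4 & $4+4$ & 3\\
$8\times8$ & 6 & 40 & $12+10$ & 11\\
$32\times32$ & 10 & 112 & $20+16$ & 19\\
$128\times128$ & 14 & 208 & $28+16$ & 27\\
\end{tabular}
\end{ruledtabular}
\end{table}

To see that these resources are needed, we allow a much wider class of schemes. There are $M$ standing waves $\cos(\bm q_m\cdot j+\varphi_m)$ with arbitrary wave vectors and phases, each with its own unknown gain. The atom may have any finite number of auxiliary states, and any site-independent control may act between and during the kicks. We call a scheme \emph{calibration-free} if, for all gains near their nominal values, it returns every spectator to its initial state up to a phase, while it acts nontrivially on the target.

\emph{(C) A calibration-free scheme for a cell of $N$ sites uses at least $\log_2N$ standing waves and at least $2\log_2N-1$ kicks.}

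The proof is given in the Appendix. Both of our sequences have the minimum number of in-plane waves, and (B) is within one kick of the minimum (Table~\ref{tab}). Its vertical kicks are site-independent and add only $O((\log\log N)^2)$. We have not shown that $f(n)$ is minimal when the spin is the only degree of freedom.

The superlattice structure also shortens the addressing time. Suppose that $M$ wave vectors are available and that the peak splittings of the waves sum to at most $\delta$. Even with perfect calibration and movable waves, flipping the target while preserving the spectators takes a time
\begin{equation}
T\ge\frac{N^{1/M}-1}{2\delta}
\label{eq:time}
\end{equation}
(see Appendix). This is a power of $N$ for any fixed number of waves. Our kicks last $\pi/\delta$ each, so (A) takes a time $O(\log^2N)$ and (B) a time $O(\log N)$. This speedup is asymptotic. At present array sizes the main benefit is the freedom from calibration.

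A real atom extends beyond the node and feels a spin-dependent force there. The cancellation survives because this force is odd about the site. We neglect tunneling and take each well to be mirror symmetric in $x$ and $y$, with arbitrary anharmonicity. Let the atom start in a vibrational level $\nu$ of definite parities, and let $\epsilon_k$ be the largest amplitude with which the $k$th kick excites it out of that level.

\emph{(D) For any pulse shape and any gains, sequence (A) returns a spectator to its initial spin and motional state with probability at least $1-(\sum_k\epsilon_k)^2$.}

The width of the atom thus sets no error floor, in the ground band or in a higher one. For a smooth kick of duration $\tau$ we find $\epsilon_k=O(\tau^{-2})$. The same bound covers the in-plane motion in (B). The Appendix proves this for spin states with opposite light shifts. It also gives an echo version of (A) that allows unequal shifts and static detunings, and that applies to the polarization-controlled lattice of Ref.~\cite{Yang17}.

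Other imperfections are not cancelled. If a wave of gain $g$ is misaligned by a phase $\eta$, its kick differs from the identity on the intended nodes by at most $\pi|g\eta|/2$. Since $\|W-1\|\le2\min(\|A-1\|,\|B-1\|)$ in Eq.~(\ref{eq:comm}), the crosstalk amplitude of (A) is at most $\pi n|g\eta|$. For (B), Eqs.~(\ref{eq:psf}) and (\ref{eq:spec}) give $\pi|g\eta|$, independent of $N$. Using each wave in $r$ steps of the walk lowers this to $2|\pi g\eta/2|^r$. A drift $\Delta g$ in one kick changes either sequence by at most $\pi|\Delta g|/2$. Photon scattering and detuned MW pulses affect all atoms, as do transport errors and potential differences between the layers in (B). These effects will determine the fidelity of an experiment.

In summary, a superlattice of $\log_2N$ spin-dependent standing waves applies any single-qubit gate to one site in every $N$, with crosstalk that vanishes identically in the intensities. The number of waves is minimal, and with spin-dependent transport the number of site-dependent kicks is minimal to within one. The targets are moved by changing optical phases alone. The scheme could therefore supply the local rotations for measurement-based computation in lattices whose sites are not optically resolved.

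\section{Appendix: Minimum resources for addressing}

We first prove (C). At site $j$, wave $m$ has the amplitude $\lambda_m=g_mw_m(j)$, where now $w_m(j)=\cos(\bm q_m\cdot j+\varphi_m)$. A kick of this wave is any evolution under a bounded Hamiltonian $H_0(t)+\lambda_mH_1(t)$, with $H_0$ and $H_1$ independent of the site. The whole sequence is then a unitary $U(\lambda)$ that is analytic in $\lambda\in\mathbb R^M$ and is the same function on every site.

Let $\iota$ embed the qubit, with the auxiliary system in its initial state. We call $\lambda$ \emph{idle} if $U(\lambda)\iota$ is a multiple of $\iota$, that is, if
\begin{equation}
U(\lambda)\iota-\tfrac12\,\mathrm{tr}\!\left[\iota^\dagger U(\lambda)\iota\right]\iota=0 .
\end{equation}
The left side is analytic. A spectator that is idle for an open set of gains is therefore idle for all real gains. In particular, $\lambda=0$ is idle.

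For a set $I$ of waves, let $\mathbb R^I$ be the subspace on which all other amplitudes vanish. The nominal amplitudes of the target are not idle. Among the subsets of the waves that are nonzero on the target, we can thus choose a minimal $I$ for which $\mathbb R^I$ contains a point that is not idle. This set is nonempty.

Suppose a spectator had $w_m(j)\ne0$ for all $m\in I$. Varying its gains would reach every point of $\mathbb R^I$, and all these points would be idle, which is false. Hence
\begin{equation}
p(j)=\prod_{m\in I}w_m(j)
\end{equation}
vanishes on every spectator, while $p(0)\ne0$. Let $\alpha$ and $\beta$ run over the $N$ sites of a cell. For $\alpha\ne\beta$ the offset $\alpha-\beta$ is a spectator, so the matrix $p(\alpha-\beta)$ is $p(0)$ times the identity and has rank $N$. On the other hand, $p$ is a sum of $2^{|I|}$ plane waves, each of which contributes a matrix of rank at most one. Therefore
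\begin{equation}
M\ge|I|\ge\log_2N .
\end{equation}
This step is related to the theorem that $M$ arithmetic progressions covering $2^M$ consecutive integers cover all integers \cite{Crittenden}. Applied to a single light pattern of arbitrary shape, it shows that $N$ Fourier components are needed.

By minimality, every wave in $I$ is used at least once, and a point of $\mathbb R^I$ is idle whenever one of its coordinates is zero. Suppose that two waves $i,m\in I$ are each used only once, with $i$ first. Fix the other coordinates and write $U=Y(\lambda_m)K_i(\lambda_i)Z$, where $Z$ depends on neither $\lambda_i$ nor $\lambda_m$. The points with $\lambda_m=0$ are idle, so
\begin{equation}
K_i(\lambda_i)Z\iota=c(\lambda_i)\,Y(0)^{-1}\iota=\frac{c(\lambda_i)}{c(0)}\,K_i(0)Z\iota ,
\end{equation}
with $|c|=1$. Multiplying by $Y(\lambda_m)$ shows that $U\iota$ agrees, up to a phase, with its value at $\lambda_i=0$, which is idle. All of $\mathbb R^I$ would then be idle, a contradiction. At most one wave of $I$ is thus used only once, and there are at least $2|I|-1$ kicks. This proves (C). In this general sense the two central kicks of (B), with the operations between them, form a single kick, so the bound is attained.

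For Eq.~(\ref{eq:time}), consider
\begin{equation}
H_j=H_0(t)+\tfrac12\sum_{m=1}^M\delta_m(t)\cos[\bm q_m\cdot j+\varphi_m(t)]\,\sigma_z
\end{equation}
with $\sum_m|\delta_m|\le\delta$. Put $Q=\lceil N^{1/M}\rceil-1$, so that $Q^M<N$, and divide each phase $\bm q_m\cdot\alpha$ modulo $2\pi$ into $Q$ equal intervals. Two sites of a cell must fall into the same interval for every $m$. Their difference is a spectator $j$ whose Hamiltonian differs from that of the target by at most $\pi\delta/Q$ in norm. The angle between two states evolving from the same input grows no faster than this norm, and a selective flip requires it to reach $\pi/2$. Hence $T\ge Q/(2\delta)$.

\section{Appendix: Atomic motion in the wells}

Let $h_0$ be the Hamiltonian of the in-plane motion, and let $\xi$ be the displacement from the site. A kick of sign $s=\pm1$ is generated by
\begin{equation}
h_0+\tfrac12\,s\,u(t)\,w(\xi)\,\sigma_z ,
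\end{equation}
where $w(\xi)$ is the standing wave and the envelope $u$ includes the gain. MW pulses do not couple to the motion. Let $\Pi$ project on the level $\nu$, and let $b_\pm$ be the amplitudes for remaining in that level under $h_0\pm uw/2$. The projected kicks are
\begin{equation}
D_+=\mathrm{diag}(b_+,b_-),\qquad D_-=\mathrm{diag}(b_-,b_+).
\end{equation}
They have two exact properties.

(i) $D_-$ is the adjugate of $D_+$. The adjugate reverses products, equals the inverse on $SU(2)$, and satisfies $X\,\mathrm{adj}X=\det X$ for any $2\times2$ matrix $X$. The reverse of any projected sequence is therefore its adjugate.

(ii) On a node $w(\xi)$ is odd, so the mirror reflection exchanges the two Hamiltonians. Since $\nu$ has definite parity, $b_+=b_-$ and $D_\pm$ is a scalar.

The projected form of Eq.~(\ref{eq:comm}) is $AB\,\mathrm{adj}A\,\mathrm{adj}B$, which is a scalar whenever $A$ or $B$ is. By induction, the projected sequence (A) is a scalar on every spectator. For (B) we assume that the in-plane kicks are the same in all layers, and that $S$ and $F$ are ideal and do not couple to the in-plane motion. By (ii) a spectator has no amplitude in the top layer. By (i) the return walk then restores its state, multiplied by the product of the $n$ determinants.

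Write the exact evolution as $U_J\cdots U_1$, where each factor contains one kick and $\epsilon_k=\|(1-\Pi)U_k\Pi\|$. Inserting the projectors one at a time gives
\begin{equation}
\left\|U_J\cdots U_1\Pi-\Pi U_J\Pi\cdots\Pi U_1\Pi\right\|\le\sum_k\epsilon_k .
\end{equation}
The part of the final state orthogonal to the initial state thus has norm at most $\sum_k\epsilon_k$. This proves (D). For a thermal atom the bound is averaged over $\nu$.

To estimate $\epsilon_k$ we use the standard adiabatic argument \cite{Kato} for a separable well. Let $\phi$ be the real normalized eigenvector of $h=h_0\pm uw/2$ that continues the level $\nu$ along the axis of the kick. Let $E$ be its energy, $\Delta$ its smallest gap, and $\mathcal R$ the reduced resolvent. A prime denotes $\partial_u$, and $u$ and $\dot u$ vanish at both ends of the kick. Put $\chi=\mathcal R\dot\phi=-\dot u\,\mathcal R^2h'\phi$. The propagator $\tilde U$ of $h-E$ satisfies
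\begin{equation}
\partial_t(\tilde U^\dagger\phi)=\tilde U^\dagger(h-E)\chi=-i(\partial_t\tilde U^\dagger)\chi ,
\end{equation}
and integration by parts gives $\epsilon_k\le\max_\pm\int\|\dot\chi\|\,dt$. We have $\|h'\|\le1/2$ and $\|\phi'\|\le1/(2\Delta)$. With $P_\phi=\ket\phi\!\bra\phi$, the identity $\mathcal R'=P_\phi h'\mathcal R^2+\mathcal R^2h'P_\phi-\mathcal R(h'-E')\mathcal R$ gives $\|\mathcal R'\|\le2/\Delta^2$. Hence
\begin{equation}
\epsilon_k\le\int\left(\frac{|\ddot u|}{2\Delta^2}+\frac{9\dot u^2}{4\Delta^3}\right)dt ,
\end{equation}
which is $O(\tau^{-2})$ for an envelope of fixed shape and area.

Finally, let the two spin states have arbitrary Hamiltonians $h_\sigma^s(t)$, with survival amplitudes $b_\sigma^s$. This allows unequal light shifts, scalar potentials and static detunings. We require only that, on the protected sites, the mirror reflection exchanges $s=+1$ and $s=-1$. We replace each kick by two half kicks of opposite sign, with an ideal MW $\pi$ pulse between them and its inverse after them. The projected operator is
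\begin{equation}
D_s=\mathrm{diag}\!\left(b_\downarrow^{-s}b_\uparrow^{s},\;b_\uparrow^{-s}b_\downarrow^{s}\right).
\end{equation}
Reversing $s$ exchanges the entries, and on a protected site they are equal. Properties (i) and (ii) hold again, and (D) follows with the sum taken over half kicks.

The short lattice of Ref.~\cite{Yang17} is proportional to $A^+\cos^2(kx+\theta/2)+A^-\cos^2(kx-\theta/2)$, and reflection about a site sends $\theta$ to $-\theta$. The requirement is therefore met, with $s$ the sign of $\theta$, on every site that lies at an extremum of a scalar long lattice. Long lattices of periods $4a,8a,\dots$, with their extrema on the nodes of Eq.~(\ref{eq:waves}), then protect the same spectators for any depths and polarization angles.

\end{document}
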